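\documentclass[10pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bbar}{\overline{\mathfrak{b}}}
\newcommand{\Ubar}{\overline{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rs}{\mathrm{rs}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\title[The Cotangent Bundle of $G/U_P$ via a Slice]{The Cotangent Bundle of $G/U_P$ via a Slice in the Parabolic Subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

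\begin{abstract}
We give a short proof of Gannon's theorem that the functions on $T^*(G/U_P)$ are the invariants of the universal centralizer of $G$ acting on $G\times \fl/\!/L\times L$, where $P=U_P\rtimes L$ is a parabolic subgroup of a reductive group $G$. We keep his hypotheses on the characteristic and all of his compatibilities. The proof takes place in the vector space $\mathrm{Lie}(P)$. It gives formulas for the action and the isomorphism, and it uses neither Whittaker reduction nor the Grothendieck--Springer resolution.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simpler proof of Theorem \ref{main}, which is due to Gannon \cite{Gannon}. That theorem extends Ginzburg and Kazhdan's description \cite{GK} of the functions on the cotangent bundle of the basic affine space to all parabolic subgroups and to positive characteristic. We also recover its consequence for the partial Whittaker cotangent bundle, Corollary \ref{cor}, which had been conjectured by Devalapurkar \cite[Conjecture 3.6.15]{Dev}.

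Let $G$ be a connected reductive group over an algebraically closed field $k$, subject to the mild condition on the characteristic recalled in Section \ref{notation}. Let $P=U_P\rtimes L$ be a parabolic subgroup with a Levi decomposition, and denote Lie algebras by the corresponding Gothic letters. Put $\fc=\Spec(\Sym(\fg)^G)$ and $\fc_L=\Spec(\Sym(\fl)^L)$, and let $J_G\to\fc$ be the group scheme of universal centralizers.

\begin{Theorem}[\cite{Gannon}]\label{main}
For a suitable action of $J_G$ on $G\times\fc_L\times L$, there is a $G\times L$-equivariant isomorphism of $\Sym(\fg\oplus\fl)$-algebras
\[\cO(T^*(G/U_P))\cong\cO(G\times\fc_L\times L)^{J_G}.\]
\end{Theorem}

The action and the isomorphism are written out in Theorem \ref{explicit}. The idea is to postpone the quotient by $U_P$ and to discard the factor $G$. What remains is a statement about polynomials on a vector space:
\begin{equation}\label{key}
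\cO(\fp)\cong\cO(P\times\fc_L)^{J_G}.
\end{equation}
To prove it, we add the simple root vectors of $\fu_P$ to the Kostant section of $L$, and we move the resulting slice by $P$. The map $P\times\fc_L\to\fp$ so obtained is smooth by a dimension count, and its fibers are $J_G$-orbits. The complement of its image contains no hypersurface, because the equation of such a hypersurface would be $P$-invariant and would have no zero on the slice.

The only earlier proof of Theorem \ref{main} in this generality that we know of is the one in \cite{Gannon}, which has three parts. The first inverts the equivalence between $G$-equivariant sheaves on $\fg^*_{\mathrm{reg}}$ and representations of $J_G$. The second computes the Whittaker reduction of $T^*(G/U_P)$ on the big cell, and it relies on the identification of the regular part of the parabolic Grothendieck--Springer resolution with $\fg^*_{\mathrm{reg}}\times_\fc\fc_L$. The third bounds the dimension of the irregular locus in $\fp$ by reducing to a computation of Bezrukavnikov and Riche for the Borel subalgebra.

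In our argument the first part shrinks to descent for functions, the second is not needed, and the third is replaced by the observation on hypersurfaces above. We never have to determine which elements of $\fp$ are regular, or which are conjugate into the slice. Apart from textbook material, we use only three standard facts, (F1)--(F3) below, none of which involves $P$.

\subsection{Acknowledgments and Related Work}
The plan of descending along a slice and then extending across codimension two is taken from \cite{Gannon}, where the use of descent is credited to Devalapurkar. Chen \cite{Chen} describes cotangent bundles of quasi-split symmetric spaces in similar terms. Parabolic analogues of the Kostant slice are not new: over $\mathbb{C}$, see Slofstra \cite[Section 5.2]{Slofstra}, and see Crooks and Mayrand \cite{CM} for slices in partial Grothendieck--Springer resolutions. Proposition \ref{inP} is also known. Its proof is Ng\^o's argument for a Borel subgroup \cite[Section 2.4]{Ngo}, and a parabolic statement appears, for instance, in \cite{HD}. Passing from invariant hypersurfaces to semi-invariants is a classical device \cite[Section 3]{PV}. Our contribution is the reduction to \eqref{key}, together with its direct proof.

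\section{Proof of the Main Theorem}

\subsection{Notation}\label{notation}
Choose a maximal torus $T\subseteq L$, of dimension $r$, and a Borel subgroup $B$ with $T\subseteq B\subseteq P$. Let $\Ubar$ and $\bbar$ be the unipotent radical and the Lie algebra of the opposite Borel subgroup. Let $e$ be a sum of nonzero root vectors, one for each simple root of $B$. We write $g\cdot x$ for the adjoint action.

As in \cite{Gannon}, we assume condition (C4) of \cite[Section 2.2]{Riche}: the characteristic of $k$ is zero or good for $G$, the torsion subgroup of $X_\bullet(T)/\mathbb{Z}\Phi^\vee$ has order invertible in $k$, and $\fg$ has a nondegenerate $G$-invariant bilinear form. We fix such a form. It pairs opposite $T$-weight spaces, so it is nondegenerate on $\fl$, and $\fu_P^\perp=\fp$. A prime which is good for $G$ is good for $L$, and the coroot lattice of $L$ is a direct summand of that of $G$. Hence $L$ also satisfies (C4). We identify $\fg^*$ with $\fg$ and $\fl^*$ with $\fl$.

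Formulas defining morphisms and subschemes are to be read on points with values in any $k$-algebra. A function is invariant under a group scheme if its pullbacks along the action and along the projection agree.

\subsubsection{The Cotangent Bundle}
Write $p\mapsto p_L$ and $x\mapsto x_L$ for the projections $P\to L$ and $\fp\to\fl$. We have
\[T^*(G/U_P)=(G\times\fp)/U_P,\qquad u(g,x)=(gu^{-1},u\cdot x).\]
The group $G\times L$ acts by $(h,m)[g,x]=[hgm^{-1},m\cdot x]$. The $\Sym(\fg\oplus\fl)$-algebra structure on functions comes from the moment map $\mu[g,x]=(g\cdot x,x_L)$. (If one prefers the opposite sign in the second component, one changes it in \eqref{nu} as well.)

\subsubsection{Kostant Sections}
Let $\chi\colon\fg\to\fc$ be the quotient map. The following facts are classical in characteristic zero, and the references establish them under (C4).
\begin{enumerate}
\item[(F1)] The variety $\fc$ is an affine space of dimension $r$. The map $\chi$ has a section $\kappa$ with values in $e+\bbar$, and $(u,c)\mapsto u\cdot\kappa(c)$ is an isomorphism $\Ubar\times\fc\to e+\bbar$ \cite[Proposition 3.2.1, Theorem 3.2.2]{Riche}.
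\item[(F2)] For $x\in e+\bbar$, the space $\fg_x=\{y\in\fg:[y,x]=0\}$ has dimension $r$ \cite[Remark 3.1.4]{Riche}.
\item[(F3)] The set $\ft_\rs=\{t\in\ft: d\alpha(t)\neq0\text{ for all roots }\alpha\}$ is nonempty, and each of its points has centralizer $T$ in $G$ \cite[Section 2.2, Lemma 2.3.3]{Riche}.
\end{enumerate}
We fix $\kappa$, so that $J_G=\{(z,c)\in G\times\fc: z\cdot\kappa(c)=\kappa(c)\}$. The projection $e_L$ of $e$ is a sum of simple root vectors for $L$. Using it, we define $\Ubar_L$, $\bbar_L$, $\chi_L$, $\kappa_L$ and $J_L$ in the same way.

\subsubsection{The Slice}
Define
\[\sigma\colon\fc_L\to\fp,\qquad \sigma(c)=\kappa_L(c)+(e-e_L).\]
Since $e-e_L\in\fu_P$, the map $\sigma$ is a section of the $P$-invariant map
\[\chi_P\colon\fp\to\fc_L,\qquad\chi_P(x)=\chi_L(x_L).\]
It also takes values in $e+\bbar$. So by (F1) there are unique morphisms $n\colon\fc_L\to\Ubar$ and $\rho\colon\fc_L\to\fc$ with
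\[\sigma(c)=n(c)\cdot\kappa(\rho(c)).\]
For $x\in\fp$ we have $\chi(x)=\chi(x_L)$, because a suitable central cocharacter of $L$ contracts $x$ to $x_L$. Thus $\rho=\chi\sigma=\chi\kappa_L$ is the Chevalley restriction map, through which we regard $\fc_L$ as a $\fc$-scheme. Conjugation by $n(c)$ is an isomorphism
\begin{equation}\label{J}
J_G\times_\fc\fc_L\xrightarrow{\ \sim\ }J:=\{(j,c)\in G\times\fc_L: j\cdot\sigma(c)=\sigma(c)\}.
\end{equation}
An action of $J$ on a $\fc_L$-scheme is therefore also an action of $J_G$, with the same invariants.

\subsection{An Explicit Isomorphism}
We will prove the following more precise form of Theorem \ref{main}.

\begin{Theorem}\label{explicit}
For $(z,c)\in J_G\times_\fc\fc_L$, the element $n(c)zn(c)^{-1}$ lies in $P$. Denote its image in $L$ by $\theta_c(z)$, and let $J_G$ act on $G\times\fc_L\times L$ by
\begin{equation}\label{action}
z(g,c,l)=(gz^{-1},\,c,\,l\,\theta_c(z)^{-1}).
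\end{equation}
Then pullback along
\[\pi\colon G\times\fc_L\times L\to T^*(G/U_P),\qquad \pi(g,c,l)=[\,g\,n(c)^{-1}l^{-1},\ l\cdot\sigma(c)\,]\]
is an isomorphism from $\cO(T^*(G/U_P))$ onto $\cO(G\times\fc_L\times L)^{J_G}$.
\end{Theorem}

The compatibilities in Theorem \ref{main} can be read off from these formulas. The group $G\times L$ acts on $G\times\fc_L\times L$ by left translations, which commute with \eqref{action}, and $\pi$ is equivariant. Moreover,
\begin{equation}\label{nu}
\mu\pi(g,c,l)=(g\cdot\kappa(\rho(c)),\ l\cdot\kappa_L(c)),
\end{equation}
and the right side is the map which defines the natural $\Sym(\fg\oplus\fl)$-algebra structure on $\cO(G\times\fc_L\times L)^{J_G}$.

\begin{Remark}\label{whit}
This also gives the formulation in \cite[Theorem 2.1]{Gannon}. Let $\psi$ be a nondegenerate additive character of $\Ubar$, with restriction $\psi_L$ to $\Ubar_L$, and scale the summands of $e$ so that $d\psi$ is pairing with $e$. By (F1),
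\[T^*(G/_\psi\Ubar)=(G\times(e+\bbar))/\Ubar\cong G\times\fc.\]
Likewise $T^*(\Ubar_L\,{}_{\psi_L}\backslash L)\cong\fc_L\times L$, where we invert the coordinate on $L$ to turn right translations into left ones. The fiber product of these two varieties over $\fc$ is $G\times\fc_L\times L$. The action \eqref{action} is diagonal, and on $G\times\fc$ it is the standard one.
\end{Remark}

\subsection{The Action Map}
We begin with the first assertion of Theorem \ref{explicit}, which by \eqref{J} is the following.

\begin{Proposition}\label{inP}
The scheme $J$ is contained in $P\times\fc_L$.
\end{Proposition}

Its proof, like the rest of the argument, rests on the map
\[a\colon P\times\fc_L\to\fp,\qquad a(p,c)=p\cdot\sigma(c).\]
Note that $\chi_P(a(p,c))=c$.

\begin{Lemma}\label{smooth}
The map $a$ is smooth, so its image $\Omega$ is open. The set $\Omega$ meets $\ft$, and $\sigma^{-1}(P\cdot\ft_\rs)$ is open and dense in $\fc_L$.
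\end{Lemma}

\begin{proof}
By $P$-equivariance, $a$ is smooth if its differential
\[(y,v)\mapsto[y,\sigma(c)]+d\sigma(v)\]
at each point $(1,c)$ is surjective. If $(y,v)$ is in the kernel, then applying $d\chi_P$ gives $v=0$, and so $y\in\fg_{\sigma(c)}$. By (F2), the kernel has dimension at most $r$. The source has dimension $\dim\fp+r$, so the differential is surjective.

The action map $P\times\ft_\rs\to\fp$ is smooth too, since $[\fp,t]+\ft=\fp$ for $t\in\ft_\rs$. Thus $P\cdot\sigma(\fc_L)$ and $P\cdot\ft_\rs$ are nonempty open subsets of $\fp$, and they must meet. Some $P$-orbit therefore meets both $\sigma(\fc_L)$ and $\ft_\rs$, which gives the last two claims.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inP}]
The map $J_G\to\fc$ is the base change along $\kappa$ of the action map $G\times\fc\to\fg$, which is smooth by the case $P=G$ of Lemma \ref{smooth}. By \eqref{J}, the map $J\to\fc_L$ is smooth, and in particular open. Hence $J$ is reduced, and its $k$-points lying over $\sigma^{-1}(P\cdot\ft_\rs)$ are dense. These points belong to the closed subvariety $P\times\fc_L$, because for $p\in P$ and $t\in\ft_\rs$ the centralizer of $p\cdot t$ is $pTp^{-1}$ by (F3).
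\end{proof}

\subsection{Recovering Functions from the Slice}
By Proposition \ref{inP}, we may let $J$ act on $P\times\fc_L$ by $j(p,c)=(pj^{-1},c)$. We now prove \eqref{key}.

\begin{Proposition}\label{descent}
Pullback along $a$ is an isomorphism $\cO(\fp)\xrightarrow{\sim}\cO(P\times\fc_L)^J$.
\end{Proposition}

We first show that the image of $a$ is large.

\begin{Lemma}\label{codim}
The complement of $\Omega$ in $\fp$ has codimension at least two.
\end{Lemma}

\begin{proof}
Otherwise some irreducible component of the complement is the zero set of an irreducible polynomial $f$. The connected group $P$ preserves this component, so $f(p\cdot x)=\lambda(p)f(x)$ for a character $\lambda$ of $P$. A point of $\Omega\cap\ft$ is fixed by $T$ and is not a zero of $f$, so $\lambda|_T=1$. As $P$ is generated by $T$ and root subgroups, $\lambda=1$ and $f$ is invariant.

Now $f\circ\sigma$ is a polynomial without zeros on the affine space $\fc_L$, so it is constant. Hence $f$ is constant on the dense set $\Omega=P\cdot\sigma(\fc_L)$, which is absurd.
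\end{proof}

\begin{proof}[Proof of Proposition \ref{descent}]
Put $S=P\times\fc_L$, and let $(p,c)$ and $(p',c')$ be points of $S$ with values in a $k$-algebra. Applying $\chi_P$, we see that they have the same image under $a$ if and only if $c=c'$ and $(p'^{-1}p,c)\in J$. The action and the projection therefore identify $J\times_{\fc_L}S$ with $S\times_\Omega S$. Since $a\colon S\to\Omega$ is smooth and surjective, faithfully flat descent for functions gives $\cO(\Omega)=\cO(S)^J$. Finally, $\cO(\Omega)=\cO(\fp)$ by Lemma \ref{codim}.
\end{proof}

\subsection{Proof of the Main Theorem}
Let $J$ act on $G\times P\times\fc_L$ through the last two factors, and let $U_P$ act by $u(g,p,c)=(gu^{-1},up,c)$. These actions commute. Tensoring Proposition \ref{descent} over $k$ with $\cO(G)$ gives a $U_P$-equivariant isomorphism
\[(\mathrm{id}\times a)^*\colon\cO(G\times\fp)\xrightarrow{\ \sim\ }\cO(G\times P\times\fc_L)^J.\]
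The map
\[G\times P\times\fc_L\to G\times\fc_L\times L,\qquad(g,p,c)\mapsto(g\,p\,n(c),\,c,\,p_L)\]
is a trivial $U_P$-torsor, with section $s(g,c,l)=(g\,n(c)^{-1}l^{-1},l,c)$. Under \eqref{J}, it intertwines the action of $J$ with \eqref{action}. Taking $U_P$-invariants, we obtain
\[\cO(T^*(G/U_P))=\cO(G\times\fp)^{U_P}\cong\cO(G\times P\times\fc_L)^{U_P\times J}\cong\cO(G\times\fc_L\times L)^{J_G}.\]
The composite is pullback along $(\mathrm{id}\times a)\circ s$, that is, along $\pi$. This proves Theorem \ref{explicit}, and with it Theorem \ref{main}. \qed

\subsection{The Partial Whittaker Cotangent Bundle}
For completeness we deduce Devalapurkar's isomorphism. As in \cite{Gannon}, this is done by restricting to the Kostant section of $L$. Keep the notation of Remark \ref{whit}, and extend $\psi_L$ to $\mathring U=U_P\Ubar_L$ trivially on $U_P$. The element $\theta_c(z)$ centralizes $\sigma(c)_L=\kappa_L(c)$. So $\theta$ is a homomorphism $J_G\times_\fc\fc_L\to J_L$, and \eqref{action} restricts to a diagonal action on $G\times J_L=T^*(G/_\psi\Ubar)\times_\fc J_L$.

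\begin{Corollary}[\cite{Gannon}]\label{cor}
The map $\pi$ induces an isomorphism of $\Sym(\fg)$-algebras
\[\cO(T^*(G/_{\psi_L}\mathring U))\cong\cO(T^*(G/_\psi\Ubar)\times_\fc J_L)^{J_G}\]
which is equivariant for $G$ and for $J_L$.
\end{Corollary}

\begin{proof}
For an $L$-scheme $Z$ of finite type with an equivariant map to $\fl$, let $Z'$ be its base change along $\kappa_L$. The action map $L\times\fc_L\to\fl$ is flat by Lemma \ref{smooth} applied to $L$, and the base change of $Z$ along it is $L\times Z'$. Hence, naturally in $Z$,
\[\cO(Z)\otimes_{\cO(\fl)}\cO(L\times\fc_L)\cong\cO(L)\otimes_k\cO(Z').\]
Put $X=T^*(G/U_P)$ and $Y=G\times\fc_L\times L$. The diagram $J_G\times_\fc Y\rightrightarrows Y\to X$ is $L$-equivariant, lies over $\fl$, and induces an equalizer diagram on functions by Theorem \ref{explicit}. Flat base change preserves this equalizer, and cancelling the factor $\cO(L)$ gives $\cO(X')\cong\cO(Y')^{J_G}$.

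By \eqref{nu} we have $Y'=G\times J_L$. By (F1) for $L$ we have
\[X'\cong(G\times(e_L+\bbar_L+\fu_P))/\mathring U=T^*(G/_{\psi_L}\mathring U).\]
The map $Y'\to X'$ is a restriction of $\pi$, so it lies over $\fg$ and commutes with $G$ and with $J_L\subseteq L\times\fc_L$.
\end{proof}

\end{document}
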